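\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ba}{\mathbf a}\newcommand{\be}{\mathbf e}\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bP}{\mathbf P}
\newcommand{\ta}{\tilde{\mathbf a}}\newcommand{\tb}{\tilde{\mathbf b}}
\newcommand{\tc}{\tilde{\mathbf c}}
\newcommand{\tA}{\tilde{\mathbf A}}\newcommand{\tB}{\tilde{\mathbf B}}
\newcommand{\tC}{\tilde{\mathbf C}}
\newcommand{\Qc}{\mathcal Q}\newcommand{\Qs}{{\mathcal Q^\star}}
\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}\newcommand{\Rc}{\mathcal R}
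\newcommand{\Vc}{\mathcal V}\newcommand{\Bc}{\mathcal B}\newcommand{\Dc}{\mathcal D}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Sharp Partial Exact Recovery Condition for OMP/OLS\\ Based on Cumulative Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a $k$-sparse vector by Orthogonal Matching Pursuit (OMP) and Orthogonal Least Squares (OLS) from a current support containing $g<k$ good atoms and $b$ wrong ones. We prove that both algorithms succeed if, for every atom, the sum of its $k+b$ largest correlations plus $k-g-1$ times the mean of its $k-g$ largest correlations is smaller than one. This strictly relaxes the condition $\mu<1/(2k-g+b-1)$ of Herzet \emph{et al.}, and it is the weakest sufficient condition that is linear in the cumulative coherence $\mu_1$. For an empty initial support it reads $\mu_1(k)<k/(2k-1)$, which improves Tropp's condition $\mu_1(k)+\mu_1(k-1)<1$ and is the best possible in terms of $\mu_1$.
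\end{abstract}

\section{Introduction}

A sparse representation of a signal $\by\in\mathbb R^m$ in a dictionary $\bA\in\mathbb R^{m\times n}$ is a solution of $\bA\bx=\by$ with few nonzero entries. Finding the sparsest one is NP-hard \cite{Natarajan}. Greedy algorithms such as OMP \cite{Pati} and OLS \cite{Chen} build a support one atom at a time instead, and one would like to know, from simple features of $\bA$, when this support is the right one.

Tropp \cite{Tropp} showed that OMP recovers every $k$-sparse vector in $k$ steps when the mutual coherence satisfies $\mu<1/(2k-1)$, and more generally when the cumulative coherence satisfies
\begin{align}
\mu_1(k)+\mu_1(k-1)<1. \label{eq:tropp}
\end{align}
Both guarantees extend to OLS \cite{Soussen}. Herzet, Soussen, Idier and Gribonval \cite{HSIG12} then proved that $\mu<1/(2k-l-1)$ is enough once $l$ good atoms have been selected. In \cite{HSIG13} they allowed the current support to contain $g$ good and $b$ wrong atoms, and obtained
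\begin{align}
\mu<\frac1{2k-g+b-1}. \label{eq:herzet}
\end{align}

No better bound on $\mu$ is possible. However, $\mu$ only measures the worst pair of atoms, and one correlation of size $1/k$ is enough to violate \eqref{eq:herzet} for all $g$ and $b$. The conclusion of \cite{HSIG12} therefore asks for a partial recovery condition based on the cumulative coherence.

We answer this question. Let $\mu_{1,i}(s)$ be the sum of the $s$ largest absolute correlations between atom $i$ and the other atoms. We show that OMP and OLS succeed if
\begin{align}
\mu_{1,i}(k+b)+\frac{k-g-1}{k-g}\,\mu_{1,i}(k-g)<1\qquad\text{for all } i. \label{eq:main}
\end{align}
This condition follows from \eqref{eq:herzet} and, for $g=b=0$, from \eqref{eq:tropp}, while neither converse holds. We also show that every sufficient condition which is linear in the cumulative coherences implies \eqref{eq:main}.

\section{Notations}

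We write $\ip{\cdot,\cdot}$ for the inner product, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the $\ell_2$, $\ell_1$ and $\ell_\infty$ norms, and $x_+=\max(x,0)$. The columns $\ba_i$ of $\bA$ (the atoms) have unit norm. Given index sets $\Rc$ and $\Rc'$, $\bA_\Rc$ is a column submatrix, $\bx_\Rc$ a subvector and $\bG_{\Rc\Rc'}$ a block of a square matrix $\bG$. The pseudo-inverse is denoted by $\dag$, and $\bP_\Rc^\perp$ is the orthogonal projector onto the orthogonal complement of the span of $\bA_\Rc$. The absolute value of a vector is taken entrywise.

\section{OMP and OLS}

Given a current support $\Qc$, let $\br=\bP_\Qc^\perp\by$ be the residual and $\ta_i=\bP_\Qc^\perp\ba_i$ the projected atoms. Set $\tb_i=\ta_i/\|\ta_i\|$, with $\tb_i=\mathbf 0$ if $\ta_i=\mathbf 0$. OMP appends to $\Qc$ the atom most correlated with $\br$, and OLS the atom that makes the next residual smallest. Both rules can be written \cite{Rebollo,Soussen}
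\begin{align}
j\in\arg\max_i|\ip{\tc_i,\br}|,\qquad
\tc_i=\begin{cases}\ta_i&\text{for OMP,}\\ \tb_i&\text{for OLS.}\end{cases}\label{eq:rule}
\end{align}
The corresponding matrices are $\tA$, $\tB$ and $\tC$. As in \cite{HSIG12,HSIG13}, Oxx stands for either algorithm, and Oxx$_\Qc$ for Oxx started from $\Qc$. It makes no difference whether $\Qc$ is prior information or the outcome of earlier iterations.

\section{Context and Main Results}\label{sec:main}

Let $\by=\bA_\Qs\bx_\Qs$ with $|\Qs|=k$ and $x_i\ne0$ for all $i\in\Qs$. Let $\Qc$ contain $g<k$ elements of $\Qs$ and $b$ other indices. Throughout the paper,
\begin{align}
\Tc=\Qs\setminus\Qc,\quad t=|\Tc|=k-g,\qquad \Sc=\Qs\cup\Qc,\quad K=|\Sc|=k+b.
\end{align}
The setting of \cite{HSIG12} is $g=l$, $b=0$.

\begin{defi}[Successful recovery]
Oxx$_\Qc$ succeeds if its first $t$ iterations select the atoms of $\Tc$. A tie with a wrong atom in \eqref{eq:rule} counts as a failure. For fixed $(k,g,b)$, a condition on $\bA$ is \emph{sufficient} if it implies success for all $\Qs$, $\Qc$ and $\by$ as above.
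\end{defi}

For given supports, success is governed by a partial version of Tropp's exact recovery condition (ERC).

\begin{theorem}[Partial ERC {\cite[Th.~3]{Soussen}, \cite[Th.~1]{HSIG13}}]\label{th:erc}
If $\bA_\Sc$ has full column rank and
\begin{align}
\max_{j\notin\Sc}\|\tC_\Tc^\dag\tc_j\|_1<1, \label{eq:erc}
\end{align}
then Oxx$_\Qc$ succeeds.
\end{theorem}

Since $\Qs$ is unknown, one looks for conditions that imply \eqref{eq:erc} for all supports at once. Ours involves the following quantities.

\begin{defi}[Cumulative coherence]
For an atom $i$ and an integer $s\ge0$,
\begin{align}
\mu_{1,i}(s)=\max_{|\Bc|\le s,\ i\notin\Bc}\ \sum_{v\in\Bc}|\ip{\ba_i,\ba_v}|.
\end{align}
The cumulative coherence \cite{Tropp} is $\mu_1(s)=\max_i\mu_{1,i}(s)$, and the mutual coherence is $\mu=\mu_1(1)$.
\end{defi}

Note that $\mu_{1,i}(s)$ is nondecreasing in $s$, whereas $\mu_{1,i}(s)/s$ is nonincreasing. The guarantee that we improve is the following.

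\begin{theorem}[$\mu$-based partial ERC \cite{HSIG12,HSIG13}]\label{th:old}
Condition \eqref{eq:herzet} is sufficient for Oxx$_\Qc$, and there is a dictionary with $\mu=1/(2k-g+b-1)$ for which Oxx$_\Qc$ fails.
\end{theorem}

Later work has used other kinds of information. Herzet, Dr\'emeau and Soussen \cite{HDS} relax the bound on $\mu$ for vectors with decaying coefficients, whereas we make no assumption on the amplitudes. Ge and Chen \cite{GeChen} prove the sharp restricted isometry condition $\delta_{k+b+1}<1/\sqrt{k-g+1}$ for OMP$_\Qc$. Through Gershgorin's theorem it gives the sufficient condition $\mu_1(K)<1/\sqrt{t+1}$, which Corollary~\ref{cor:single} below improves. Cumulative coherence has also been used to analyze convex relaxations \cite{LiChen}. We know of no earlier condition for OMP/OLS that improves \eqref{eq:tropp} in terms of $\mu_1$, or that extends it to partial supports.

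Our main result is stated in terms of the left-hand side of \eqref{eq:main},
\begin{align}
\nu_i\triangleq\mu_{1,i}(K)+\frac{t-1}{t}\,\mu_{1,i}(t).
\end{align}

\begin{theorem}[$\mu_1$-based partial ERC for Oxx]\label{th:main}
If $\nu_i<1$ for every atom $i$, then Oxx$_\Qc$ succeeds.

Conversely, for each integer $d$ with $t\le d\le K$, there are a dictionary with
\begin{align}
\mu_1(s)=\frac{\min(s,d)}{d+t-1}\quad\text{for all } s,\qquad \max_i\nu_i=1, \label{eq:profile}
\end{align}
and $\Qs$, $\Qc$, $\by$ such that Oxx$_\Qc$ selects a wrong atom at its first iteration. If $b=0$, $\by$ can be chosen so that Oxx, started from the empty support, selects $\Qc$ during its first $g$ iterations.
\end{theorem}

The direct part holds in particular under the simpler condition
\begin{align}
\mu_1(k+b)+\mu_1(k-g-1)<1, \label{eq:simple}
\end{align}
because $\frac{t-1}t\mu_{1,i}(t)\le\mu_{1,i}(t-1)$. Condition \eqref{eq:simple} follows from \eqref{eq:herzet}, since $\mu_1(s)\le s\mu$, and it reduces to \eqref{eq:tropp} for $g=b=0$.

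The improvement over both conditions is strict. Take the Kronecker product of $d+1$ atoms having pairwise inner products $\alpha\ge0$ with any dictionary of coherence $\mu'$. Each atom has $d$ correlations equal to $\alpha$, and all the others are at most $\mu'$. Hence
\[
\nu_i\le\Bigl(d+\tfrac{t-1}{t}\min(d,t)\Bigr)\alpha+(K+t)\mu'.
\]
For $d=90$, $\alpha=0.01$ and $k\ge100$, both \eqref{eq:tropp} and \eqref{eq:herzet} are violated whatever $g$ and $b$. Yet Theorem~\ref{th:main} applies for all $t\le10$ when $\mu'<0.01/(K+10)$. For $d=1$, $\alpha=0.6$, $k=2$ and $\mu'<1/40$, it applies with $\Qc=\emptyset$, and again both earlier conditions are violated.

The next theorem says that \eqref{eq:main} is optimal.

\begin{theorem}[Optimality]\label{th:opt}
\emph{(i)} Let $c_1,c_2,\dots$ be nonnegative, with finitely many nonzero terms. For either algorithm, the following are equivalent:
\begin{itemize}
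\item[(a)] the condition $\max_i\sum_sc_s\mu_{1,i}(s)<1$ is sufficient;
\item[(b)] the condition $\sum_sc_s\mu_1(s)<1$ is sufficient;
\item[(c)] $\sum_sc_s\min(s,d)\ge d+t-1$ for $d=t,\dots,K$;
\item[(d)] $\sum_sc_s\mu_{1,i}(s)\ge\nu_i$ for every atom of every dictionary.
\end{itemize}
\emph{(ii)} Let $\Qc=\emptyset$ or $t=1$, so that \eqref{eq:main} reads $\mu_1(k)<k/(2k-1)$ or $\mu_1(k+b)<1$, respectively. If $\bA$ violates \eqref{eq:main}, then Oxx$_\Qc$ fails for some dictionary whose cumulative coherence is, for every $s$, at most that of $\bA$.
\end{theorem}

In particular, we obtain the exact threshold for each single value of $\mu_1$. The case $s=1$ is Theorem~\ref{th:old}.

\begin{corollary}\label{cor:single}
For every $s\ge1$, the condition
\begin{align}
\mu_1(s)<\min\Bigl\{\frac{s}{2k-g+b-1},\ \frac{k-g}{2(k-g)-1}\Bigr\}
\end{align}
is sufficient for Oxx$_\Qc$, and its right-hand side cannot be increased.
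\end{corollary}

Thus \eqref{eq:herzet} remains sufficient when the largest correlation of each atom is replaced by the mean of its $s$ largest correlations, for any $s\le(2k-g+b-1)/2$.

Sections~\ref{sec:omp} and~\ref{sec:ols} prove the direct part of Theorem~\ref{th:main} for OMP and for OLS. The OMP proof bounds one column of the inverse of a diagonally dominant matrix. The OLS proof combines this bound with an inequality for the projected atoms, and we then derive a version with noise. Section~\ref{sec:nc} contains the converse part and the optimality results.

\section{Sufficient Condition for OMP}\label{sec:omp}

We bound the left-hand side of \eqref{eq:erc} as follows.

\begin{theorem}\label{th:omp}
Let $\theta>0$ be such that
\begin{align}
\mu_{1,i}(K)+\theta\,\mu_{1,i}(t)\le1\qquad\text{for all } i. \label{eq:theta}
\end{align}
Then $\bA_\Sc$ has full column rank and, for every $j\notin\Sc$,
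\begin{align}
\|\tA_\Tc^\dag\ta_j\|_1\le\gamma\triangleq\frac{t}{1+t\theta}. \label{eq:ompbound}
\end{align}
\end{theorem}

If all the $\nu_i$ are smaller than one, \eqref{eq:theta} holds for some $\theta>1-1/t$. Then $\gamma<1$, and Theorem~\ref{th:erc} gives the direct part of Theorem~\ref{th:main} for OMP. When $0<\mu<1/K$, the choice $\theta=(1-K\mu)/(t\mu)$ yields $\gamma=t\mu/(1-(K-1)\mu)$, which for $b=0$ is the bound of \cite[Th.~4]{HSIG12}.

To prove Theorem~\ref{th:omp}, we express \eqref{eq:theta} as a strengthened form of diagonal dominance.

\begin{defi}\label{def:dom}
A symmetric matrix $\bG$ with positive diagonal, indexed by a finite set $\Vc$, is \emph{$(t,\theta)$-dominant} if
\begin{align}
\sum_{v\ne u}|G_{uv}|+\theta\sum_{v\in\Bc}|G_{uv}|\le G_{uu} \label{eq:dom}
\end{align}
for all $u\in\Vc$ and all $\Bc\subset\Vc\setminus\{u\}$ with $|\Bc|\le t$.
\end{defi}

Since $\theta>0$ and $t\ge1$, such a matrix is strictly diagonally dominant, hence positive definite. The following inequality is the core of the paper. It is proved in Appendix~\ref{app:omp}.

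\begin{proposition}\label{prop:key}
Let $\bG$ be $(t,\theta)$-dominant with unit diagonal, indexed by $\Vc=\Sc\cup\{j\}$ with $j\notin\Sc$, and let $\bw=|\bG_{\Sc\Sc}^{-1}\bG_{\Sc j}|$. Then $w_u<1$ for all $u\in\Sc$, and every $\Tc\subset\Sc$ with $|\Tc|=t$ satisfies
\begin{align}
\theta\sum_{u\in\Tc}\frac{w_u}{1-w_u}\le1. \label{eq:key}
\end{align}
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{th:omp}]
By \eqref{eq:theta}, the Gram matrix of any set of at most $K+1$ atoms is $(t,\theta)$-dominant, so these atoms are linearly independent. Let $\bG$ be the Gram matrix of $\Sc\cup\{j\}$, and write $\ba_j=\bA_\Sc\bz+\bn$ with $\bz=\bG_{\Sc\Sc}^{-1}\bG_{\Sc j}$ and $\bn$ orthogonal to the span of $\bA_\Sc$. Applying $\bP_\Qc^\perp$ gives $\ta_j=\tA_\Tc\bz_\Tc+\bn$. The columns of $\tA_\Tc$ are independent and lie in the span of $\bA_\Sc$. Hence
\begin{align}
|\tA_\Tc^\dag\ta_j|=|\bz_\Tc|=\bw_\Tc. \label{eq:coef}
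\end{align}
Let $W=\sum_{u\in\Tc}w_u$. Since $x\mapsto x/(1-x)$ is convex on $[0,1)$, \eqref{eq:key} implies $\theta W\le1-W/t$, that is, $W\le\gamma$.
\end{IEEEproof}

Only the Gram matrices of the sets $\Sc\cup\{j\}$ enter this proof, and the same is true in the next section. For given supports, it is therefore enough to check \eqref{eq:main} within each of these submatrices.

\section{Sufficient Condition for OLS}\label{sec:ols}

The normalization of the projected atoms can make the left-hand side of \eqref{eq:erc} larger for OLS than for OMP. Nevertheless, the same bound holds.

\begin{theorem}\label{th:ols}
Assume \eqref{eq:theta}, and that $t=1$ or $t\theta\ge1$. Then $\|\tB_\Tc^\dag\tb_j\|_1\le\gamma$ for every $j\notin\Sc$.
\end{theorem}

If $\theta>1-1/t$ and $t\ge2$, then $t\theta>1$. So Theorems~\ref{th:erc} and~\ref{th:ols} give the direct part of Theorem~\ref{th:main} for OLS.

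We need two results, both proved in Appendix~\ref{app:ols}. The first adapts the classical fact that Schur complements inherit diagonal dominance \cite{CM}. We use it to project out one atom at a time, as is done for the mutual coherence in \cite[Lemma~1]{HSIG12}.

\begin{lemma}\label{lem:schur}
If $\bG$ is $(t,\theta)$-dominant and $q\in\Vc$, then the matrix with entries $G'_{uv}=G_{uv}-G_{uq}G_{qv}/G_{qq}$, $u,v\in\Vc\setminus\{q\}$, is $(t,\theta)$-dominant.
\end{lemma}

\begin{proposition}\label{prop:weighted}
Let $\bH$ be $(t,\theta)$-dominant, indexed by $\Tc\cup\{j\}$ with $|\Tc|=t$ and $j\notin\Tc$. If the entries $w_u$ of $|\bH_{\Tc\Tc}^{-1}\bH_{\Tc j}|$ are smaller than one, then
\begin{align}
\theta\sum_{u\in\Tc}H_{uu}\frac{w_u}{1-w_u}\le H_{jj}.
\end{align}
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ols}]
Let $\bH$ be the Gram matrix of the vectors $\ta_u$, $u\in\Tc\cup\{j\}$. It is obtained from the Gram matrix of $\Sc\cup\{j\}$ by performing the operation of Lemma~\ref{lem:schur} for each $q\in\Qc$ in turn, so it is $(t,\theta)$-dominant. By \eqref{eq:coef}, $|\bH_{\Tc\Tc}^{-1}\bH_{\Tc j}|=\bw_\Tc$. Rescaling the columns gives
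\begin{align}
\|\tB_\Tc^\dag\tb_j\|_1=\sum_{u\in\Tc}w_u\sqrt{H_{uu}/H_{jj}}. \label{eq:olsform}
\end{align}
If $\Tc=\{u\}$, this equals $|H_{uj}|/\sqrt{H_{uu}H_{jj}}$. Both diagonal entries are at least $(1+\theta)|H_{uj}|$, so the ratio is at most $1/(1+\theta)=\gamma$.

Now let $t\theta\ge1$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:weighted} yield
\begin{align}
\|\tB_\Tc^\dag\tb_j\|_1^2
\le\Bigl(\sum_{u\in\Tc}\frac{H_{uu}}{H_{jj}}\frac{w_u}{1-w_u}\Bigr)\sum_{u\in\Tc}w_u(1-w_u)
\le\frac1\theta\,W\Bigl(1-\frac Wt\Bigr),
\end{align}
where $W=\sum_{u\in\Tc}w_u\le\gamma\le t/2$. The last expression increases with $W$ on $[0,t/2]$, and it equals $\gamma^2$ at $W=\gamma$ because $1-\gamma/t=\theta\gamma$.
\end{IEEEproof}

Theorems~\ref{th:omp} and~\ref{th:ols} leave a margin $1-\gamma$ in the ERC. The usual perturbation argument \cite{DET,HDS} turns it into a guarantee under noise, which we prove in Appendix~\ref{app:ols}.

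\begin{corollary}\label{cor:noise}
Let $\by=\bA_\Qs\bx_\Qs+\bn$ with $\|\bn\|\le\epsilon$, and let \eqref{eq:theta} hold with $\theta>1-1/t$. If
\begin{align}
\min_{u\in\Tc}|x_u|>\frac{2\epsilon}{(1-\gamma)(1-\mu_1(K-1))}, \label{eq:noise}
\end{align}
then Oxx$_\Qc$ selects the atoms of $\Tc$ during its first $t$ iterations.
\end{corollary}

Under \eqref{eq:herzet}, the choice $\theta=(1-K\mu)/(t\mu)$ makes the denominator at least $1-(2k-g+b-1)\mu$. For $\Qc=\emptyset$, we thus recover the coherence condition of \cite{DET}, which was extended to OLS in \cite{HDS}.

\section{Worst-case Necessary Condition for Oxx}\label{sec:nc}

The counterexamples of \cite{CWX,HSIG12} are equiangular dictionaries. We use an equiangular block of variable size, completed with orthogonal atoms.

Fix $d$ with $t\le d\le K$ and set $\alpha=1/(d+t-1)$. Let $\Tc=\{1,\dots,t\}$, $\Qc=\{t+1,\dots,K\}$, $j=K+1$ and $\Dc=\{1,\dots,d\}\cup\{j\}$. Let $\Qs$ consist of $\Tc$ and any $g$ elements of $\Qc$. Define a matrix $\bG$ of order $K+1$ with unit diagonal by
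\begin{align}
G_{uv}=\begin{cases}-\alpha&\text{if } u,v\in\Dc,\\ 0&\text{otherwise,}\end{cases}\qquad u\ne v. \label{eq:block}
\end{align}
Its eigenvalues belong to $\{1,\,1+\alpha,\,1-d\alpha\}$ and are nonnegative. Hence $\bG$ is the Gram matrix of a dictionary, and this dictionary satisfies \eqref{eq:profile}.

\begin{lemma}\label{lem:proj}
Let $\Rc\subset\Qc$ contain $p$ elements of $\Dc$, and let $\eta_p=1/(d+t-p)$. The atoms projected by $\bP_\Rc^\perp$ satisfy
\begin{align}
\|\ta_u\|^2=(1+\alpha)(1-\eta_p),\qquad \ip{\ta_u,\ta_v}=-(1+\alpha)\eta_p
\end{align}
for distinct $u,v\in\Dc\setminus\Rc$. The atoms outside $\Dc\cup\Rc$ are unchanged and orthogonal to all other projected atoms.
\end{lemma}

The proof is in Appendix~\ref{app:nc}.

\begin{IEEEproof}[Proof of the converse part of Theorem~\ref{th:main}]
Take any $\by=\bA_\Qs\bx_\Qs$ whose coefficients on $\Tc$ are all equal to some $x>0$. Then $\br=x\sum_{u\in\Tc}\ta_u$. Lemma~\ref{lem:proj} applies to $\Rc=\Qc$ with $p=d-t$ and $\eta_p=1/(2t)$, and gives
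\begin{align}
\ip{\ta_u,\br}=x(1+\alpha)/2=-\ip{\ta_j,\br}\qquad\text{for all } u\in\Tc.
\end{align}
These $t+1$ projected atoms have the same norm. So $j$ attains the maximum in \eqref{eq:rule} for both algorithms, and Oxx$_\Qc$ fails.

For $b=0$, we reach $\Qc=\{q_1,\dots,q_g\}$ with fast decaying coefficients, as in \cite{Soussen,HSIG12}. Let
\[
\by=\sum_{i=1}^g\epsilon^{i-1}\ba_{q_i}+\epsilon^g\sum_{u\in\Tc}\ba_u.
\]
If $q_1,\dots,q_{i-1}$ have been selected, the residual divided by $\epsilon^{i-1}$ tends to $\ta_{q_i}$ as $\epsilon\to0$. It is thus enough to check that $q_i$ is the only maximizer of $v\mapsto|\ip{\tc_v,\ta_{q_i}}|$. This is clear if $q_i\notin\Dc$. Otherwise $p\le d-t-1$, so that $\eta_p<1-\eta_p$, and the claim follows from Lemma~\ref{lem:proj}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:opt}]
(i) The condition in (b) implies the one in (a), so (a) implies (b). If (c) is false for some $d$, the dictionary with profile \eqref{eq:profile} satisfies the condition in (b) although Oxx$_\Qc$ fails. Hence (b) implies (c). By Theorem~\ref{th:main}, (d) implies (a).

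Now assume (c). Let $e_1\ge\dots\ge e_K$ be the $K$ largest absolute correlations of atom $i$, completed with zeros if necessary. Set $\lambda_d=e_d-e_{d+1}\ge0$ for $d<K$ and $\lambda_K=e_K$. Then $\mu_{1,i}(s)\ge\sum_{d=1}^K\lambda_d\min(s,d)$, with equality for $s\le K$. So (d) follows once we know that
\begin{align}
\sum_sc_s\min(s,d)\ge d+\frac{t-1}t\min(t,d),\qquad d=1,\dots,K.
\end{align}
For $d\ge t$, this is (c). For $d<t$, it follows from the case $d=t$, because $\min(s,d)\ge\frac dt\min(s,t)$.

(ii) In both cases, a violation of \eqref{eq:main} means that $\mu_1(K)\ge K/(K+t-1)$. Then
\[
\mu_1(s)\ge\frac{\min(s,K)}K\,\mu_1(K)\ge\frac{\min(s,K)}{K+t-1}\qquad\text{for all } s,
\]
and the right-hand side is the profile \eqref{eq:profile} with $d=K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:single}]
By Theorem~\ref{th:opt}(i), the largest admissible threshold is the minimum of $\min(s,d)/(d+t-1)$ over $t\le d\le K$. This ratio is nondecreasing in $d$ up to $d=s$ and nonincreasing afterwards, so the minimum is attained at $d=t$ or $d=K$. Since $t/(2t-1)\le K/(K+t-1)$ and $2t-1\le K+t-1$, it equals $\min\{s/(K+t-1),\,t/(2t-1)\}$.
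\end{IEEEproof}

The dictionaries \eqref{eq:block} have flat correlations. Our last result, proved in Appendix~\ref{app:nc}, treats correlations of any shape. A single atom that exceeds the bound \eqref{eq:main} by a relative amount of order $\mu+1/t$ can already cause a failure.

\begin{proposition}\label{prop:one}
Let $e_1\ge\dots\ge e_K\ge0$, $\sigma=\sum_{s\le K}e_s$ and $\tau=\sum_{s\le t}e_s$. Assume that $\sigma\le2$ and
\begin{align}
\Bigl(1-2e_1-\frac{11}t\Bigr)\Bigl(\sigma+\frac{t-1}t\,\tau\Bigr)\ge1. \label{eq:one}
\end{align}
Then there is a dictionary in which one atom has absolute correlations $e_1,\dots,e_K$, all other atoms satisfy $\nu_i<1$, and Oxx$_\Qc$ fails for some $\Qs$, $\Qc$ and $\by$.
\end{proposition}

\section{Conclusions}

Condition \eqref{eq:main} guarantees that OMP and OLS complete a partially known support, for all $k$, $g<k$ and $b$. It contains the conditions \eqref{eq:tropp} and \eqref{eq:herzet}, and it can be evaluated by sorting the rows of the absolute Gram matrix.

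It is the weakest sufficient condition among those linear in the cumulative coherences. At the first and last iterations, it is the weakest among all upper bounds on the function $\mu_1$. At intermediate iterations, a nonlinear condition may still certify dictionaries that \eqref{eq:main} does not, and we have not characterized all the functions $\mu_1$ that guarantee success. We also make no claim that the noise level allowed by Corollary~\ref{cor:noise} is optimal.

\appendices
\section{Proof of the Results of Section~\ref{sec:omp}}\label{app:omp}

We prove Proposition~\ref{prop:key}. Let $E_{uv}=|G_{uv}|$ for $u\ne v$, $E_{uu}=0$, and $E(u,\Bc)=\sum_{v\in\Bc}E_{uv}$. We use dominance in the following fractional form.

\begin{lemma}\label{lem:frac}
Let $u\in\Vc$ and $\lambda\ge0$. If the weights $(\pi_v)_{v\ne u}$ lie in $[0,\theta\lambda]$ and their sum is at most $t\theta\lambda$, then $\sum_{v\ne u}E_{uv}(\lambda+\pi_v)\le\lambda$.
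\end{lemma}
\begin{IEEEproof}
The left-hand side is largest when the weight $\theta\lambda$ is put on the $t$ largest entries $E_{uv}$. The inequality is then \eqref{eq:dom} multiplied by $\lambda$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:key}]
The linear system defining $\bw$ and the triangle inequality give
\begin{align}
w_u\le E_{uj}+\sum_{v\in\Sc}E_{uv}w_v,\qquad u\in\Sc. \label{eq:sub}
\end{align}
All row sums of $E$ are smaller than one, so \eqref{eq:sub} at a largest entry of $\bw$ shows that this entry is smaller than one. As $x/(1-x)$ is increasing, we may assume that $\Tc$ indexes the $t$ largest entries of $\bw$. Let $\Rc=\Sc\setminus\Tc$.

We shall apply Lemma~\ref{lem:frac} to every row, with weights that follow $\bw$ as closely as its constraints allow, and add up the results.

\emph{Step 1: splitting $\bw$ at a suitable level.} For $\omega\ge0$ and $v\in\Sc$, set
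\begin{align}
p_v=\min\{(w_v-\omega)_+,\,\theta\omega\},\qquad h_v=(w_v-(1+\theta)\omega)_+,
\end{align}
so that $\max(w_v,\omega)=\omega+p_v+h_v$. Let $w_\circ=\min_{u\in\Tc}w_u$. For $\omega=w_\circ/(1+\theta)$, we have $p_u=\theta\omega$ on $\Tc$, hence $\sum_{v\in\Sc}p_v\ge t\theta\omega$. For $\omega=w_\circ$, we have $p_q=0$ on $\Rc$, hence $\sum_{v\in\Sc}p_v\le t\theta\omega$. By continuity, we can fix $\omega\in[w_\circ/(1+\theta),w_\circ]$ such that
\begin{align}
\sum_{v\in\Sc}p_v=t\theta\omega. \label{eq:level}
\end{align}
Then $\omega<1$, $h_q=0$ for $q\in\Rc$, and $w_u=\omega+p_u+h_u$ for $u\in\Tc$. From \eqref{eq:sub},
\begin{align}
w_u\le E_{uj}+\sum_{v\in\Sc}E_{uv}(\omega+p_v)+\sum_{v\in\Tc}E_{uv}h_v,\qquad u\in\Sc. \label{eq:sub2}
\end{align}

\emph{Step 2: auxiliary weights.} For $u\in\Tc$, let $\zeta_u=\theta\omega-p_u\ge0$. By \eqref{eq:level},
\begin{align}
\sum_{u\in\Tc}\zeta_u=\sum_{q\in\Rc}p_q. \label{eq:balance}
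\end{align}
Call this common value $F$. For $u\in\Tc$ and $q\in\Rc$, let $Z_{uq}=\zeta_up_q/F$, or $Z_{uq}=0$ if $F=0$. Then
\begin{align}
\sum_{q\in\Rc}Z_{uq}=\zeta_u,\qquad\sum_{u\in\Tc}Z_{uq}=p_q,\qquad0\le Z_{uq}\le\min(\zeta_u,p_q).
\end{align}
For $u\in\Tc$, also define
\begin{align}
\psi_u=1+\frac{\theta+h_u}{1-w_u}\ge1+\theta.
\end{align}
These multipliers satisfy two identities:
\begin{align}
\psi_u(1-w_u)-\zeta_u&=(1+\theta)(1-\omega), \label{eq:id1}\\
\psi_u\Bigl(p_u+\frac{\theta h_u}{1+\theta}\Bigr)&=\theta(1-\omega)\frac{w_u}{1-w_u}-\zeta_u. \label{eq:id2}
\end{align}
The first follows from $w_u=\omega+p_u+h_u$. For the second, suppose first that $h_u=0$. Then $p_u=w_u-\omega$, and the left-hand side is
\[
p_u+\theta\,\frac{w_u-\omega}{1-w_u}=p_u-\theta\omega+\theta(1-\omega)\frac{w_u}{1-w_u}.
\]
If $h_u>0$, then $\zeta_u=0$ and the bracket in \eqref{eq:id2} equals $\theta w_u/(1+\theta)$, so \eqref{eq:id2} follows from \eqref{eq:id1}.

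\emph{Step 3: the rows in $\Rc$.} We claim that, for $q\in\Rc$,
\begin{align}
p_q\le(1-\omega)E_{qj}+\sum_{u\in\Tc}E_{uq}(h_u-Z_{uq}). \label{eq:rowR}
\end{align}
If $p_q=0$, all the $Z_{uq}$ vanish and there is nothing to prove. Otherwise $w_q=\omega+p_q$. Apply Lemma~\ref{lem:frac} to row $q$ with $\lambda=\omega$ and
\[
\pi_j=0,\qquad\pi_v=p_v\ \ (v\in\Rc\setminus\{q\}),\qquad\pi_u=p_u+Z_{uq}\ \ (u\in\Tc).
\]
These weights lie in $[0,\theta\omega]$ because $Z_{uq}\le\zeta_u$, and their sum is $t\theta\omega$. We obtain
\[
\sum_{v\in\Sc}E_{qv}(\omega+p_v)\le\omega-\omega E_{qj}-\sum_{u\in\Tc}E_{uq}Z_{uq}.
\]
Inserting this into \eqref{eq:sub2} proves \eqref{eq:rowR}.

\emph{Step 4: the rows in $\Tc$.} Apply Lemma~\ref{lem:frac} to row $u\in\Tc$ with $\lambda=\psi_u\omega$ and
\[
\pi_j=\psi_up_u+\zeta_u,\qquad\pi_v=\psi_up_v\ \ (v\in\Tc\setminus\{u\}),\qquad\pi_q=\psi_up_q-Z_{uq}\ \ (q\in\Rc).
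\]
These weights lie in $[0,\theta\lambda]$ because $\psi_u\ge1$ and $Z_{uq}\le p_q$, and their sum is $t\theta\lambda$. We obtain
\[
\psi_u\sum_{v\in\Sc}E_{uv}(\omega+p_v)\le\psi_u\omega-E_{uj}\bigl(\psi_u(\omega+p_u)+\zeta_u\bigr)+\sum_{q\in\Rc}E_{uq}Z_{uq}.
\]
Inserting this into \eqref{eq:sub2} multiplied by $\psi_u$ gives
\begin{align}
\psi_u(p_u+h_u)\le E_{uj}\bigl(\psi_u(1-\omega-p_u)-\zeta_u\bigr)+\sum_{q\in\Rc}E_{uq}Z_{uq}+\psi_u\sum_{v\in\Tc}E_{uv}h_v. \label{eq:rowT}
\end{align}
Next, write \eqref{eq:dom} for row $u$ with $\Bc=(\Tc\setminus\{u\})\cup\{j\}$, and multiply it by $\psi_uh_u/(1+\theta)$. This factor is at least $h_u$, so
\begin{align}
\psi_uh_uE(u,\Tc)+h_uE(u,\Rc)\le\frac{\psi_uh_u}{1+\theta}-\psi_uh_uE_{uj}. \label{eq:rowT2}
\end{align}

\emph{Step 5: summation.} Both $\psi_u$ and $h_u$ are nondecreasing functions of $w_u$, so $\psi_uh_v+\psi_vh_u\le\psi_uh_u+\psi_vh_v$ for $u,v\in\Tc$. Since $E$ is symmetric,
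\begin{align}
\sum_{u,v\in\Tc}E_{uv}\psi_uh_v\le\sum_{u\in\Tc}\psi_uh_uE(u,\Tc). \label{eq:sym}
\end{align}
Add \eqref{eq:rowR} over $q\in\Rc$ and \eqref{eq:rowT} over $u\in\Tc$. The terms in $Z$ cancel. Using \eqref{eq:sym} and then \eqref{eq:rowT2}, we get
\begin{align*}
\sum_{q\in\Rc}p_q+\sum_{u\in\Tc}\psi_u\Bigl(p_u+\frac{\theta h_u}{1+\theta}\Bigr)
&\le(1-\omega)E(j,\Rc)+\sum_{u\in\Tc}E_{uj}\bigl(\psi_u(1-w_u)-\zeta_u\bigr)\\
&=(1-\omega)\bigl(E(j,\Rc)+(1+\theta)E(j,\Tc)\bigr)\\
&\le1-\omega.
\end{align*}
The equality is \eqref{eq:id1}, and the last inequality is \eqref{eq:dom} for row $j$ with $\Bc=\Tc$. By \eqref{eq:id2} and \eqref{eq:balance}, the left-hand side equals $\theta(1-\omega)\sum_{u\in\Tc}w_u/(1-w_u)$. Dividing by $1-\omega$ gives \eqref{eq:key}.
\end{IEEEproof}

\section{Proof of the Results of Section~\ref{sec:ols}}\label{app:ols}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:schur}]
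The diagonal of $\bG'$ is positive because $\bG$ is positive definite. Fix $u\ne q$ and $\Bc\subset\Vc\setminus\{u,q\}$ with $|\Bc|\le t$. Let $\phi_v=1+\theta$ for $v\in\Bc$ and $\phi_v=1$ otherwise. Using \eqref{eq:dom} for rows $u$ and $q$,
\begin{align*}
\sum_{v\ne u,q}\phi_v|G'_{uv}|
&\le\sum_{v\ne u,q}\phi_v|G_{uv}|+\frac{|G_{uq}|}{G_{qq}}\sum_{v\ne u,q}\phi_v|G_{qv}|\\
&\le\bigl(G_{uu}-|G_{uq}|\bigr)+\frac{|G_{uq}|}{G_{qq}}\bigl(G_{qq}-|G_{uq}|\bigr)=G'_{uu}.
\end{align*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:weighted}]
Each row of $\bH$ has exactly $t$ off-diagonal entries, so \eqref{eq:dom} gives
\begin{align}
\sum_{v\ne u}|H_{uv}|\le\frac{H_{uu}}{1+\theta},\qquad u\in\Tc\cup\{j\}. \label{eq:Hdom}
\end{align}
For $u\in\Tc$, we have $H_{uu}w_u\le|H_{uj}|+\sum_{v\in\Tc\setminus\{u\}}|H_{uv}|w_v$. Subtract $w_u\sum_{v\ne u}|H_{uv}|$ from both sides, use \eqref{eq:Hdom} on the left, and divide by $1-w_u$:
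\[
\frac\theta{1+\theta}H_{uu}\frac{w_u}{1-w_u}\le|H_{uj}|+\sum_{v\in\Tc\setminus\{u\}}|H_{uv}|\frac{w_v-w_u}{1-w_u}.
\]
Now sum over $u\in\Tc$. Each pair $\{u,v\}\subset\Tc$ contributes
\[
-\frac{|H_{uv}|(w_u-w_v)^2}{(1-w_u)(1-w_v)}\le0.
\]
The remaining term $\sum_{u\in\Tc}|H_{uj}|$ is at most $H_{jj}/(1+\theta)$ by \eqref{eq:Hdom}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:noise}]
Suppose that the current support $\Qc'$ satisfies $\Qc\subset\Qc'\subsetneq\Sc$. Let $\Tc'=\Sc\setminus\Qc'$ and $t'=|\Tc'|$, and take all projections with respect to $\Qc'$. Condition \eqref{eq:theta} holds with $t'$ in place of $t$, and $t'\theta\ge1$ if $t'\ge2$. By Theorems~\ref{th:omp} and~\ref{th:ols},
\[
\|\tC_{\Tc'}^\dag\tc_j\|_1\le\frac{t'}{1+t'\theta}\le\gamma\qquad\text{for } j\notin\Sc.
\]
The residual is $\br_0+\bP_{\Qc'}^\perp\bn$, where $\br_0=\tA_{\Tc'}\bx_{\Tc'}$ can be written $\bA_\Sc\bz$ with $\bz_{\Tc'}=\bx_{\Tc'}$. Let $M=\|\tC_{\Tc'}^T\br_0\|_\infty$. Since $\br_0$ is orthogonal to the atoms of $\Qc'$ and $\|\ta_u\|\le1$,
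\[
M\ge\|\bA_\Sc^T\bA_\Sc\bz\|_\infty\ge(1-\mu_1(K-1))\|\bz\|_\infty\ge(1-\mu_1(K-1))\min_{u\in\Tc}|x_u|.
\]
For $j\notin\Sc$, we have $|\ip{\tc_j,\br_0}|=|\ip{\tC_{\Tc'}^\dag\tc_j,\tC_{\Tc'}^T\br_0}|\le\gamma M$. The noise changes each score in \eqref{eq:rule} by at most $\epsilon$, and $\gamma M+\epsilon<M-\epsilon$ by \eqref{eq:noise}. So the next atom belongs to $\Tc'$, and the result follows by induction.
\end{IEEEproof}

\section{Proof of the Results of Section~\ref{sec:nc}}\label{app:nc}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:proj}]
The atoms outside $\Dc$ are orthogonal to all the others and play no role. The Gram matrix of $\Dc$ is $(1+\alpha)(\bI-\eta_0\mathbf 1\mathbf 1^T)$. Projecting out one atom turns a Gram matrix $(1+\alpha)(\bI-\eta\mathbf 1\mathbf 1^T)$ into one of the same form, with $\eta$ replaced by $\eta+\eta^2/(1-\eta)=\eta/(1-\eta)$. This map sends $\eta_p$ to $\eta_{p+1}$.
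\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:one}]
By \eqref{eq:one}, $2e_1+11/t<1$. Let $\Sc=\{1,\dots,K\}$, $\Tc=\{1,\dots,t\}$, $\Qc=\Sc\setminus\Tc$ and $j=K+1$, and let $\Qs$ consist of $\Tc$ and $g$ elements of $\Qc$. With sums over $\Sc$, set
\[
\beta_u=1-2e_u\in(0,1],\qquad\alpha=\frac1{t+\sum_u\beta_u},\qquad\Delta=\frac1\alpha-\sum_u\beta_u^2.
\]
Then $\alpha\le1/t$ and $\Delta=t+2\sum_u\beta_ue_u\in[t,t+4]$. Let $\bG$ be symmetric with unit diagonal, with $G_{uv}=-\alpha\beta_u\beta_v$ for distinct $u,v\in\Sc$, and with $G_{uj}=-e_u$. Each row $u\in\Sc$ satisfies
\[
\nu_u\le2e_u+\alpha\beta_u\Bigl(\sum_v\beta_v+t-1\Bigr)<2e_u+\beta_u=1.
\]
In particular, $\bG_{\Sc\Sc}$ is positive definite, and its Neumann series shows that $\bG_{\Sc\Sc}^{-1}\ge\bI$ entrywise.

Let $\bw=\bG_{\Sc\Sc}^{-1}\be\ge\mathbf 0$ and $z=\alpha\sum_u\beta_uw_u$. Then $(1+\alpha\beta_u^2)w_u=e_u+\beta_uz$, so
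\begin{align}
\frac{e_u+\beta_uz}{1+\alpha}\le w_u\le e_u+\beta_uz. \label{eq:wbounds}
\end{align}
Multiplying by $\beta_u$ and summing gives $\Delta z\le\sum_u\beta_ue_u\le(\Delta+1)z$. Hence
\[
\frac{(1-2e_1)\sigma}{t+5}\le z\le\frac\sigma t.
\]
It follows that $\be^T\bw\le\sigma(e_1+\sigma/t)\le2e_1+4/t<1$. So $\bG$ is positive definite, and it is the Gram matrix of a dictionary.

Since $\sum_{u\in\Tc}\beta_u=t-2\tau\ge t-4$, \eqref{eq:wbounds} also gives
\[
\sum_{u\in\Tc}w_u\ge\frac{\tau+(t-4)z}{1+1/t}\ge\Bigl(1-\frac1t\Bigr)\Bigl(1-\frac9t\Bigr)(1-2e_1)(\sigma+\tau).
\]
Moreover, $\bG_{\Sc\Sc}\succeq\bI-\alpha\boldsymbol\beta\boldsymbol\beta^T$, and the latter matrix is positive definite with inverse $\bI+\boldsymbol\beta\boldsymbol\beta^T/\Delta$. Therefore
\[
\|\ta_u\|\ge\|\ta_u\|^2\ge\frac1{(\bG_{\Sc\Sc}^{-1})_{uu}}\ge1-\frac1t,\qquad u\in\Tc.
\]
As in \eqref{eq:coef}, $\tA_\Tc^\dag\ta_j=-\bw_\Tc$. Using \eqref{eq:olsform} and $\|\ta_j\|\le1$ in the case of OLS, we find for both algorithms
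\[
\|\tC_\Tc^\dag\tc_j\|_1\ge\Bigl(1-\frac1t\Bigr)\sum_{u\in\Tc}w_u\ge\Bigl(1-2e_1-\frac{11}t\Bigr)(\sigma+\tau)\ge1.
\]

Finally, choose $\bx_\Tc$ so that $\br=\tA_\Tc\bx_\Tc$ satisfies $\tC_\Tc^T\br=\mathbf 1$, and give arbitrary nonzero values to the other entries of $\bx_\Qs$. The entries of $\bx_\Tc$ are positive, because $(\tA_\Tc^T\tA_\Tc)^{-1}$ is a principal block of $\bG_{\Sc\Sc}^{-1}$. Those of $\tC_\Tc^\dag\tc_j$ are nonpositive, so
\[
|\ip{\tc_j,\br}|=|\ip{\tC_\Tc^\dag\tc_j,\mathbf 1}|=\|\tC_\Tc^\dag\tc_j\|_1\ge1.
\]
Hence Oxx$_\Qc$ fails at its first iteration.
\end{IEEEproof}

\end{document}
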